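# On Sybils and Square Roots: The Optimal Cost of Defense by Resource Burning

Claude

*Autonomous unpublished manuscript*

## Abstract

An open network can limit the number of fake identities by making its participants solve puzzles. Honest participants pay for this defense too, so their cost should grow as slowly as possible with the attacker's.

Suppose that honest identities join at rate $J$ and the attacker spends at rate $T$. The best known defenses, due to Gupta, Saia and Young, cost about $\sqrt{TJ}+J$ when honest churn is smooth. These authors proved a matching lower bound for a restricted class of defenses and posed the problem of extending it to all defenses.

We show that the bound does not extend, and we find the correct one. Let $\lambda>1$ be the ratio between the number of fake identities that can be tolerated and the number of puzzles the attacker can solve at once. If $L<\lambda<L+1$ for an integer $L$, the optimal cost under attack is of order
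$$J+T^{1/(L+1)}J^{L/(L+1)}.$$
Our defense is deterministic and needs no smoothness assumption. Our lower bound holds for arbitrary randomized defenses. At the parameters used in earlier work, the square root becomes a fourth root.

## 1 Introduction

In 2002 Douceur [4] asked how a network with no certifying authority can tell whether a thousand identities belong to a thousand machines or to one. A natural test is to give each identity a puzzle that keeps one machine busy until the deadline. Douceur pointed out that the puzzles must be handed out simultaneously. If they are handed out one after another, a single machine can pass every test.

One simultaneous test suffices for a population that never changes. In a real network, identities keep coming and going, and an attacker can slip in its fake identities (*Sybils*) a few at a time. So the test has to be repeated, and every repetition burns the resources of the honest participants. Gupta, Saia and Young call the task of keeping the Sybil fraction small under such churn **DefID** [7, 8].

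Their defense, Ergo [9], combines two tools. A newcomer pays an entrance fee, and whenever enough joins and departures have accumulated, everybody is tested in a *purge*. Suppose that the fee is $c$, honest identities join at rate $J$, and the attacker spends at rate $T$. The honest participants then pay about $cJ$ in fees and about $J+T/c$ in purges. The best choice of $c$ gives $\sqrt{TJ}+J$.

This is optimal among *purge-based* defenses, which test everybody once the number of joins and departures is a constant fraction of the population [7, Theorem 3]. Extending that lower bound to all defenses is posed as an open problem in [8, Section 3.1]. That problem is the subject of this paper.

### The Model

We use the model of [7, 9], with the timing made explicit. Appendix A compares the formulations.

Each identity (ID) is *good* or *bad*, and one adversary controls all the bad IDs. An ID that is present is either an *applicant* or a *member*. A server runs the defense. It sees which IDs are present, but not which are good. We write $g$ and $b$ for the current numbers of good and bad members.

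There are three constants: the adversary's *power* $\kappa$ and the *tolerance* $\theta$, with $0<\kappa<\theta\le1$, and the *departure limit* $0<\eta<1$. Initially there are no applicants, $g\ge n_0$, and $b\le\kappa g$, as after one simultaneous test. Here $n_0\ge1$ is a lower bound on $g$ at all times. Each round has three steps.

1. **Churn.** The adversary orders at most $\eta g$ good departures, each only if $g>n_0$. A departure removes a uniformly random good ID among those present. The adversary then introduces any number of applicants, good or bad.
2. **Challenge.** The server gives every ID a *workload* in $[0,1]$. Every applicant gets workload $1$.
3. **Response.** The good IDs do their work. The adversary sees the workloads and does the work of a set of bad IDs whose total workload is at most $\kappa g$. An ID that fails to do its work is expelled.

The adversary may withdraw bad IDs at any moment. The server may admit applicants at any moment, and it expels an ID only for failing a challenge. Thus an entrance puzzle of hardness $h$ takes $h$ rounds, and the server cannot keep a newcomer waiting for free.

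The server must maintain the **invariant** $b<\theta g$ at all times. After $\tau$ rounds, let $\tau A$ be the work done by good IDs, $\tau T$ the work done by the adversary, and $\tau J$ the number of good IDs seen, including the initial ones. We want to bound $A$ in terms of $T$ and $J$.

The answer will depend on the *margin*
$$\lambda=\frac{(1-\eta)\theta}{\kappa}.$$
This is the number of bad members that can be tolerated, allowing for one round of departures, divided by the number of puzzles that the adversary can solve in a round.

### Our Results

Our first result is a defense that beats the square root whenever $\lambda>2$. Informally:

**Theorem:** For every positive integer $L<\lambda$ there is a deterministic defense that, except with exponentially small probability, maintains the invariant and has
$$A=O\big(J+T^{1/(L+1)}J^{L/(L+1)}\big).$$

The defense knows neither $T$ nor $J$. Good IDs may arrive in arbitrary bursts, so even the case $L=1$ removes the smoothness assumptions of [7, 9].

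The idea is that any set of IDs that once passed a simultaneous test contains at most about $\kappa g$ bad ones. A margin above $L$ therefore lets us keep $L$ such sets side by side. We sort the members into $L$ tiers by age. The young tiers are tested often, which is cheap because they hold few good IDs. Each tier is tested $c$ times less often than the one below it. With an entrance fee of $c$, the cost is about $cJ+T/c^L$.

The best value of $c$ depends on $T/J$, which the server cannot observe. We let $c$ rise as the attack continues and reset it when enough old members have left. The adversary can fake departures, but it has only a limited supply of old members with which to do so.

Our second result shows that this exponent cannot be improved.

**Theorem:** If $L$ is a positive integer and $\lambda<L+1$, then every randomized defense that maintains the invariant can be forced to spend $\Omega\big(T^{1/(L+1)}J^{L/(L+1)}\big)$ in expectation, for arbitrarily large ratios $T/J$.

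Here the adversary hides each good newcomer among clones that behave exactly as it does. It uses $L+1$ different numbers of clones. A well-hidden good ID is exposed only when the server challenges many IDs that are less well hidden, and doing so costs the good IDs a lot.

Together, the theorems show that the optimal exponent of $T$ is $1/\lceil\lambda\rceil$ for every non-integer $\lambda>1$. For example, take the setting of [9], in which the adversary holds $1/18$ of all resources and $\eta=1/12$.

| Bad fraction must stay below | $\lambda$ | Optimal exponent of $T$ |
|---|---|---|
| $1/10$ | $1.73$ | $1/2$ |
| $1/6$ (as in Ergo) | $3.12$ | $1/4$ |
| $1/3$ | $7.79$ | $1/8$ |
| $1/2$ | $15.58$ | $1/16$ |

In [8], DefID asks only that the bad fraction stay within a constant factor of the adversary's share of the resources. In that formulation, every positive exponent is achievable when the share is small enough, and no fixed factor allows a cost that is subpolynomial in $T/J$.

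### Related Work

Computational puzzles as a deterrent go back to Dwork and Naor [5]. Aspnes, Jackson and Krishnamurthy [1] use them to limit Sybils in a static population. SybilControl [10] and the recent scheme of Maleki et al. [11] test every identity periodically, so honest participants keep paying even when there is no attack.

The closest work is that of Gupta, Saia and Young. They first obtained cost $O(T+J)$ [6]. They later obtained $O(\sqrt{T(J+1)}+J)$, with a factor that depends on the smoothness of good churn [7, 9]. Entrance fees and full purges come from these papers, as does the idea of measuring good churn by the turnover of the membership. Our defense is not purge-based, so it does not contradict their lower bound.

Our schedule for merging tiers is the kind of counter used to make static data structures dynamic with a bounded number of components. That technique is due to Bentley and Saxe [2]; see also Mathieu et al. [12]. In their setting the cost of a merge is known. Here it is the unknown number of good IDs involved.

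Chakraborty et al. [3] prove a square-root lower bound for a different problem, pricing jobs under a denial-of-service attack. Like us, they hide good requests at random among bad ones. A job is served once, whereas an ID stays and can be tested again adaptively.

### Future Research

We do not determine the exponent when $\lambda\ge2$ is exactly an integer. Our results place it between $1/(\lambda+1)$ and $1/\lambda$. We also analyze only a single server, whereas [9] goes on to replace the server by a committee. Finally, like [7, 9], we assume that a departing good ID is chosen at random. It would be interesting to know what is possible when the adversary chooses it.

## 2 New Defense Schemes

We first describe purges and cycles, which use a fixed entrance fee. We then combine cycles with increasing fees into the Escalating scheme.

Fix a positive integer $L<\lambda$ and a number $\sigma>0$ with
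$$L\kappa+\sigma\le(1-\eta)\theta. \tag{1}$$
We may assume that $\theta\le1-\sigma$. Indeed, replacing $(\theta,\sigma)$ by $(\theta-\sigma/2,\sigma/2)$ achieves this, preserves (1), and only strengthens the invariant. Set
$$\gamma=\sigma/4,\qquad \delta=\gamma\sigma/3,\qquad \delta'=\gamma\delta/8.$$
Whenever the invariant holds, the fraction of members that are good exceeds $1/(1+\theta)\ge\frac12+\gamma$.

### 2.1 The Basic Building Blocks: Purges and Cycles

The members are partitioned into a *buffer* $S_0$ and *tiers* $S_1,\dots,S_L$. Initially they are all in $S_L$. The server also keeps a *size* $n$ and a positive integer *price* $c$. At a challenge step, an applicant is *ready* if it has already done at least $c$ units of work. Let $Q$ be the set of ready applicants.

Each round is of one of two kinds.

- In a **purge of level $j$**, where $1\le j\le L$, the members in $S_0\cup\dots\cup S_j$ get workload $1$ and the other members get $0$. At the end of the round, the remaining IDs of $Q$ are admitted. They and the remaining IDs of $S_0\cup\dots\cup S_j$ form the new $S_j$, and $S_0,\dots,S_{j-1}$ become empty. A purge is *full* if $j=L$ and *partial* otherwise.
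- In a **quiet round**, all members get workload $0$. At the end of the round, the remaining IDs of $Q$ are admitted to $S_0$.

In both cases the applicants, including those in $Q$, get workload $1$. No ID is ready in more than one round.

A round is a *flush* if $|S_0|+|Q|\ge\delta n$ at its challenge step. A **cycle at price $c$** lasts until the end of its $c^{L-1}$-th flush. Its $i$-th flush is a purge of level
$$\max\{\,j\le L:\ c^{j-1}\text{ divides } i\,\},$$
and its other rounds are quiet. The last flush of a cycle is therefore a full purge.

### 2.2 The Final Construction: The Escalating Scheme

The scheme runs in *epochs*. If no epoch is open at the beginning of a challenge step, one opens. Its *reference set* $R$ is the current set of members, and its size is $n=|R|$. The epoch runs cycles at prices $1,2,3,\dots$ in turn, with two exceptions:

- The first round of the epoch is a full purge.
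- A later round is a full purge if, at its challenge step, at least $\delta' n$ IDs of $R$ have left since the challenge step of the last full purge.

Such a purge replaces whatever the cycle prescribes. If the round is a flush, it still counts as one.

The epoch closes as soon as one of the following happens:

- **(E1)** at most $n/2$ IDs of $R$ are present;
- **(E2)** a round ends with at least $4n$ IDs present, counting applicants.

A round belongs to the epoch that contains its challenge step, and it is completed under that epoch's rules.

**Theorem 2.1.** *There are $C,\xi>0$, depending only on $\sigma$, such that the following holds for every adversary and every $M$, with probability at least $1-Me^{-\xi n_0}$. As long as at most $M$ good departures have occurred, the Escalating scheme maintains the invariant, and at the end of every round*
$$A\le CL\big(J+T^{1/(L+1)}J^{L/(L+1)}\big).$$

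The theorem has the following special cases.

**Corollary 2.2.** *With the probability guarantee of Theorem 2.1:*

1. *If $\kappa=1/17$ and $\eta=1/12$, the bad fraction can be kept below $1/6$ with $A=O(J+T^{1/4}J^{3/4})$.*
2. *If $\eta\le1/2$ and $\kappa\le1/(4L)$, the bad fraction can be kept below $4L\kappa$ with $A=O(J+T^{1/(L+1)}J^{L/(L+1)})$.*
3. *If $\rho\ge2$, $\eta\le1/2$ and $\kappa\le1/(8\lceil\log_2\rho\rceil)$, the bad fraction can be kept below $1/3$ with $A=O(J\log\rho)$ whenever $T\le\rho J$. Here the constant is absolute.*

For the first part take $\theta=1/5$ and $L=3$. For the second take $\theta=4L\kappa$. For the third take $\theta=1/2$, $L=\lceil\log_2\rho\rceil$ and $\sigma=1/8$.

### 2.3 Proof of Theorem 2.1

#### 2.3.1 Notation and Conventions

We consider the execution only while at most $M$ good departures have occurred. Let $g_t$ be the number of good members at the challenge step of round $t$. An ID is an *applicant in round $t$* if it is an applicant at that step. In this section, constants hidden by $O(\cdot)$ depend only on $\sigma$.

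Call an epoch *sound* if the invariant holds when it opens. The reference set of a sound epoch has fewer than $(\frac12-\gamma)n$ bad IDs. By (E1),
$$\text{while a sound epoch is open, more than }\gamma n\text{ good IDs of }R\text{ are present.} \tag{2}$$

#### 2.3.2 The Proof Framework

Randomness enters only through the first lemma. It says that good IDs cannot leave in large numbers without the server noticing.

**Lemma 2.3.** *Let $\xi=\delta'/4$. With probability at least $1-Me^{-\xi n_0}$, any $\lceil\delta n\rceil$ consecutive good departures within a sound epoch of size $n$ remove at least $\delta'n$ IDs of its reference set.*

*Proof.* Consider a good departure within a sound epoch. The epoch did not close at the end of the previous round, and departures precede arrivals, so fewer than $4n$ IDs are present. By (2), the departure hits $R$ with probability at least $\gamma/4$, whatever the history.

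Fix $i\le M$, condition on the history before the $i$-th departure, and suppose that a sound epoch of size $n$ is open. Consider the next $\lceil\delta n\rceil$ departures, counting as a hit any that does not take place within this epoch. The number of hits stochastically dominates a binomial variable with mean $\lceil\delta n\rceil\gamma/4\ge2\delta'n$. By the Chernoff bound, it is below $\delta'n$ with probability at most $e^{-\delta'n/4}$. Since $n\ge n_0$, a union bound over $i$ finishes the proof. ∎

From now on we assume that the event of Lemma 2.3 holds.

**Lemma 2.4.** *The invariant always holds. In particular, every epoch is sound.*

*Proof.* We show by induction that $b<(1-\eta)\theta g$ at the end of every round. By (1), this inequality holds initially.

Suppose that it holds before round $t$. Until the admissions at the end of round $t$, the number $b$ does not increase, and $g$ falls by at most an $\eta$ fraction. So the invariant holds until then, and the epoch of round $t$ is sound.

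Let $n$ be the size of this epoch, and let $t_0\le t$ be the round of its latest full purge. We claim that fewer than $\delta n$ good departures occur between the challenge steps of rounds $t_0$ and $t$. This is trivial if $t_0=t$. Otherwise, $\lceil\delta n\rceil$ departures would have removed at least $\delta'n$ IDs of $R$ and caused another full purge. Hence $g_u\le g_t+\delta n$ for all $t_0\le u\le t$.

At the end of round $t$, each nonempty tier consists of IDs that all did one unit of work in the same round $u\in[t_0,t]$. So it contains at most $\kappa g_u$ bad IDs. The buffer contains fewer than $\delta n$ IDs, because either it was just emptied or the round was not a flush. Using $L\kappa<1$, and $g_t>\gamma n$ from (2), we get
$$b\le L\kappa(g_t+\delta n)+\delta n\le\Big(L\kappa+\frac{2\delta}{\gamma}\Big)g_t=\Big(L\kappa+\frac{2\sigma}{3}\Big)g_t<(1-\eta)\theta g_t.$$
During the admissions, $b$ is at most this final value and $g\ge g_t$. This completes the induction. ∎

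We now turn to the cost. Stop the execution after $\tau$ rounds, cutting the last epoch short if necessary. For an epoch $e$, define:

- $n_e$, its size;
- $N_e$, the number of good IDs that are applicants in some round of $e$;
- $B_e$, the total work done as applicants by the bad IDs that are ready in some round of $e$.

The main estimate is the following.

**Lemma 2.5.** *The work of good IDs in epoch $e$ is at most*
$$N_e+O(L)\cdot\big(n_e+B_e^{1/(L+1)}n_e^{L/(L+1)}\big).$$

We prove the lemma in Section 2.3.3. First we deduce the theorem from it.

Let $G=\tau J$ be the number of good IDs seen. No ID is ready twice, so $\sum_eB_e\le\tau T$. A good applicant that is still waiting when the next epoch opens is ready at price $1$ and is admitted in that round. Hence $\sum_eN_e\le2G$.

To bound $\sum_en_e$, we consider how each epoch ends.

- If $e$ closes by (E1), then more than $\gamma n_e$ good IDs departed during it, since $R$ had more than $(\frac12+\gamma)n_e$ good IDs. These epochs have total size at most $G/\gamma$.
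- If $e$ closes by (E2), then at that moment there are at most $g$ bad members. There are also at most $g$ bad applicants, since each has just done a unit of work. So at least $4n_e/3$ good IDs are present. At least $n_e/3$ of them lie outside $R$, and these are counted in $N_e$. These epochs have total size at most $6G$.
- An epoch that is still open has size at most $2G$, because it is sound.

Thus $\sum_en_e=O(G)$. By Lemma 2.5 and Hölder's inequality,
$$\tau A\le2G+O(L)\cdot\Big(\sum_en_e+\Big(\sum_eB_e\Big)^{\frac1{L+1}}\Big(\sum_en_e\Big)^{\frac L{L+1}}\Big)=O(L)\cdot\Big(G+(\tau T)^{\frac1{L+1}}G^{\frac L{L+1}}\Big).$$
Dividing by $\tau$ gives Theorem 2.1.

#### 2.3.3 Proof of Lemma 2.5

We drop the index $e$. Let $m$ be the number of cycles completed in the epoch, so that the price never exceeds $m+1$. We show that the good IDs' work is linear in $m$, while the adversary's work grows like $m^{L+1}$.

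Let $Y$ be the set of good IDs that are applicants in some round of the epoch other than its last. Each ID of $Y$ either departs during the epoch, or is among the fewer than $4n$ IDs present at the end of its next-to-last round. By Lemma 2.3, the epoch contains at most $(1/\delta'+1)\lceil\delta n\rceil\le2n/\delta'$ good departures. Therefore
$$|Y|\le C_0n,\qquad\text{where } C_0=6/\delta'. \tag{3}$$

**Claim 2.6.** *The work of good IDs in the epoch is at most $N+O(L(m+1)n)$.*

*Proof.* There are three kinds of work.

*Work as applicants.* An ID of $Y$ does at most $m+2$ units, and any other good applicant does one unit. The total is at most $N+(m+2)|Y|$.

*Work as members in full purges.* There are at most $m+1+1/\delta'$ full purges: one for each completed cycle, one in the first round, and at most $1/\delta'$ caused by IDs leaving $R$. Each involves at most $4n$ members.

*Work as members in partial purges.* The first round puts all members in $S_L$. So a good member that takes part in a partial purge was admitted in an earlier round of the epoch, and it belongs to $Y$.

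Fix such an ID and a level $j<L$. After taking part in a purge of level $j$, the ID stays in $S_j$ until the next purge of higher level. From then on it never takes part in a purge of level $j$. At price $c$, a flush has level $j$ exactly when its index is divisible by $c^{j-1}$ but not by $c^j$. Hence at most $c-1\le m$ purges of level $j$ occur before the next purge of higher level, and the exceptional full purges only shorten such a run. The total is at most $(L-1)m|Y|$.

Adding the three bounds and using (3) proves the claim. ∎

**Claim 2.7.** $m=O\big(1+(B/n)^{1/(L+1)}\big)$.

*Proof.* We distinguish two cases.

**Case I:** $\delta(m/2)^L<2C_0$. Then $m\le4C_0/\delta=O(1)$.

**Case II:** $\delta(m/2)^L\ge2C_0$. In particular, $m\ge2$. At least $m/2$ completed cycles have price greater than $m/2$, and together they contain at least $(m/2)^L$ flushes. At each flush, $S_0\cup Q$ has at least $\delta n$ IDs, and these sets are disjoint for different flushes.

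Each of these cycles begins with an empty buffer. So each of these IDs was ready in one of these cycles, and it did more than $m/2$ units of work as an applicant. None of these cycles contains the first round of the epoch, where the price is $1$. A good ID among them was therefore also an applicant in an earlier round of the epoch, and so it belongs to $Y$. By (3),
$$B\ge\Big(\delta n\Big(\frac m2\Big)^L-C_0n\Big)\frac m2\ge\frac{\delta n}{2}\Big(\frac m2\Big)^{L+1}.$$
Hence $m\le(4/\delta)(B/n)^{1/(L+1)}$. ∎

Substituting Claim 2.7 into Claim 2.6 proves Lemma 2.5.

## 3 Impossibility Result for Arbitrary Defenses

A defense could be quite unlike ours. It could test random samples, use fractional workloads, admit some IDs for free, or adapt its tests to earlier failures. We now show that none of this improves the exponent, even if the defense knows the join rate and the adversary's budget.

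**Theorem 3.1.** *Let $L$ be a positive integer with $\lambda<L+1$. There are $C,a>0$, depending only on $\kappa,\theta,\eta$ and $L$, with the following property. Let $n,k,q,H$ be positive integers and let $\rho$ be a real number such that*
$$n\ge Cn_0,\qquad N:=kH\ge n,\qquad C\le\rho\le n/k.$$
*There is an adversary that starts with $n$ good IDs, introduces at most $N$ more, and does at most $\rho N$ work, for which the following holds. If a randomized defense maintains the invariant for $qH+1$ rounds with probability at least $1/2$, then the expected work of good IDs in the first $qH$ rounds is at least $a\rho^{1/(L+1)}N$.*

In terms of rates, the theorem gives
$$J\le 2k/q,\qquad T\le\rho k/q,\qquad \mathbb E[A]\ge a\rho^{1/(L+1)}k/q,$$
which matches Theorem 2.1. For $q=1$, the budget $\rho k$ ranges from a constant multiple of the join rate up to $n$, which is more than the adversary can spend in a round.

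The churn in the proof is steady: $k$ good IDs leave and $k$ arrive every $q$ rounds. While the attack lasts, this schedule pauses only if the defense keeps a constant fraction of all good IDs waiting.

*Proof.* Since $(L+1)\kappa>(1-\eta)\theta$, we can choose $0<\varepsilon\le\min\{1/16,\eta/2\}$ such that
$$\big((L+1)(1-2\varepsilon)-\varepsilon\big)(1-3\varepsilon)\kappa\ge\theta(1-\eta+4\varepsilon). \tag{4}$$
Define
$$K=(1-3\varepsilon)\kappa n,\qquad s=\lceil4/\varepsilon\rceil,\qquad c=\Big\lfloor\Big(\frac{\rho}{2s}\Big)^{1/(L+1)}\Big\rfloor,\qquad Z=\frac{\varepsilon\kappa cN}{16L},$$
and let $s_j=sc^j$ for $0\le j\le L$. Then $\kappa n/2\le K\le n$ and
$$s_L\le\frac{\rho}{2c}\le\frac{n}{2ck}. \tag{5}$$
We take $C$ large enough that $c\ge2$, $s_L\le\varepsilon K$, $k\le\varepsilon n$ and $(1-\eta)(1-3\varepsilon)n>n_0$.

**Groups and classes.** Every bad ID will be a *clone* of a good ID, introduced together with it. A good ID and its clones form a *group*. The names and the order of arrival within a group are shuffled uniformly at random. A group without clones is *bare*. Initially all groups are bare.

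A group with $s_j$ clones belongs to *class $j$*. Class $j$ is *full* when it has $\lfloor(1-\varepsilon)K/s_j\rfloor$ groups, and it will never have more. Thus a class has at most $(1-\varepsilon)K$ clones, and a full class has at least $(1-2\varepsilon)K$. The classes above $j$ together have at most $2K/(cs_j)$ groups. All classes together have at most $2K/s\le\varepsilon n/2$ groups.

In round $t$, let $w_t(P)$ be the total workload of the IDs in a group $P$, and put
$$X_t=\sum_P\frac{w_t(P)}{|P|},$$
where the sum includes the bare groups.

**The attack.** Divide the first $qH$ rounds into $H$ *slots* of $q$ rounds each. The adversary follows four rules.

1. At the start of a slot, if at least $\varepsilon n$ bare good IDs are applicants, the slot is *idle* and has no churn. Otherwise the adversary orders $k$ departures, withdraws the clones of the IDs that depart, and introduces $k$ good applicants. Each of them in turn receives clones so that it joins the lowest class that is not full. If all classes are full, it stays bare.
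2. After seeing the workloads of round $t$, if $X_1+\dots+X_t\ge Z$, the adversary withdraws all clones and *stops*.
3. Otherwise, let $W_j$ be the total workload of the groups in class $j$. If $W_j>\varepsilon K/L$ for some $j<L$, the adversary takes the least such $j$ and withdraws all clones in the classes above $j$. These groups are *abandoned* and become bare. Whether or not such a $j$ exists, the adversary does the work of all remaining clones.
4. If a round ends with all classes full and fewer than $\varepsilon K$ applicants, the adversary *strikes*. It orders $\lfloor\eta g\rfloor$ departures in the next round, keeping all its clones, and the attack ends.

**Lemma 3.2.** *The attack is allowed by the model and costs at most $\rho N$. A strike violates the invariant.*

*Proof.* Until a strike, exactly $n$ good IDs are present after each churn step. The number of good applicants increases only at the start of a slot that is not idle. It is then at most $\varepsilon n+\varepsilon n/2+k\le3\varepsilon n$. So $g\ge(1-3\varepsilon)n$, which gives $k\le\eta g$ and $K\le\kappa g$. Moreover, $g>n_0$ even after a strike.

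In rule 3, let $j$ be the chosen class, or let $j=L$ if none is chosen. The classes below $j$ have total workload at most $\varepsilon K$. The clones of class $j$ have total workload at most $(1-\varepsilon)K$. No other clones remain, so the adversary can do the required work.

This work is at most $(s_L+1)X_t$ in round $t$. By rule 2 and (5), the adversary's total work is at most $2s_LZ\le\rho N$.

At a strike, $b\ge(L+1)(1-2\varepsilon)K-\varepsilon K$. After the departures, the number of good IDs present is at most
$$n-\eta(1-3\varepsilon)n+1\le(1-\eta+4\varepsilon)n.$$
By (4), $b\ge\theta g$. ∎

Let $X$ be the sum of $X_t$ up to and including the round in which the adversary stops or decides to strike. If neither happens, sum over all $qH$ rounds.

**Lemma 3.3.** *The expected work of good IDs in the first $qH$ rounds is at least $\mathbb E[X]$.*

*Proof.* We can generate the execution while postponing the choice of which ID in a group is good. The choice is needed only when the group departs or is abandoned, or when the attack ends. Until then, all IDs of the group do all the work they are given, so the server's view does not depend on the choice. A departure selects a uniformly random group, whatever the choice. The conditions in the four rules do not depend on it either.

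Therefore, given the execution so far and the workloads of round $t$, the good ID of each group $P$ is uniform in $P$. Its expected work in that round is $w_t(P)/|P|$. Summing over groups and rounds proves the lemma. ∎

Call a group *lost* if a departure under rule 1 removes its good ID while the group belongs to a class.

**Lemma 3.4.** *If the adversary does not strike and fewer than $N/4$ groups are lost, then $X\ge Z$.*

*Proof.* Suppose that $X<Z$. Then the attack runs through all $H$ slots. We bound three quantities, each separately, using $X<Z$.

*Idle slots.* Consider the round $t$ just before an idle slot. At least $\varepsilon n$ bare good IDs are applicants at the end of this round. At most $\varepsilon n/2$ of them became bare in its response step, so $X_t\ge\varepsilon n/2$. Since $ck\le n$ by (5), the number of idle slots is less than
$$\frac{2Z}{\varepsilon n}\le\frac{N}{8k}.$$

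*Saturated slots.* Call a slot *saturated* if all classes are full after the churn step of its first round $t$. In that round, either some $W_j$ exceeds $\varepsilon K/L$, or no group is abandoned. In the latter case the round ends with at least $\varepsilon K$ applicants, because there is no strike, and each of them had workload $1$. In both cases the total workload is at least $\varepsilon K/L$. By (5),
$$X_t\ge\frac{\varepsilon K}{2Ls_L}\ge\frac{\varepsilon\kappa ck}{2L}.$$
So the number of saturated slots is less than $2LZ/(\varepsilon\kappa ck)=N/(8k)$.

*Abandoned groups.* If rule 3 chooses class $j$ in round $t$, then $X_t\ge\varepsilon K/(2Ls_j)$, and at most $2K/(cs_j)$ groups are abandoned. Thus $X_t$ is at least $\varepsilon c/(4L)$ for each group abandoned in that round. The total number of abandoned groups is less than $4LZ/(\varepsilon c)\le N/4$.

Every slot that is neither idle nor saturated adds $k$ groups to the classes. So more than $3N/4$ groups are added in all. Each of them is abandoned, is lost, or is still in a class at the end. But these three possibilities account for fewer than
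$$\frac N4+\frac N4+\frac{\varepsilon n}{2}<\frac{3N}{4}$$
groups, which is a contradiction. ∎

We can now finish the proof. A departure under rule 1 causes a loss with probability at most $(\varepsilon n/2)/(n-k)\le1/16$. There are at most $N$ such departures. By Markov's inequality, the probability that at least $N/4$ groups are lost is at most $1/4$.

By Lemma 3.2 and the assumption on the defense, a strike has probability at most $1/2$. So Lemma 3.4 gives $X\ge Z$ with probability at least $1/4$. By Lemma 3.3, the expected work of good IDs is at least
$$\frac Z4=\frac{\varepsilon\kappa}{64L}\,cN.$$
Since $c\ge\frac12(\rho/2s)^{1/(L+1)}$, the theorem follows. ∎

## APPENDIX

## A A Brief Comparison with the Earlier Formulations

This appendix explains how the assumptions of [7, 9] translate into ours. The proofs do not depend on it.

### A.1 The Adversary's Power

In [7, 8, 9] the adversary controls a fraction $\alpha$ of the system's resources, and each good ID can do one unit of work per round. So the adversary can do $\frac{\alpha}{1-\alpha}g$ units per round, which gives $\kappa=\alpha/(1-\alpha)$. The earlier analyses apply this limit in rounds in which all IDs are challenged. We apply it in every round, since the adversary's resources do not grow when fewer IDs are challenged.

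Keeping the bad fraction below $\beta$ corresponds to $\theta=\beta/(1-\beta)$. Ergo has $\alpha=1/18$ and $\beta=1/6$, and it lets less than $1/12$ of the good IDs depart in a round. These values give $\kappa=1/17$, $\theta=1/5$, $\eta=1/12$ and $\lambda=187/60$.

One could be more generous and let the adversary's power be $1/18$ of the current membership, bad IDs included. Under the invariant, this is covered by $\kappa=1/15$. Then $\lambda=11/4$, and Theorem 2.1 still beats the square root, with exponent $1/3$.

### A.2 Joins and Departures

In [9] a join is a single event that carries an entrance cost. We spread that cost over the rounds needed to pay it, which is why we distinguish applicants from members. A challenge of hardness $h$ to a member is likewise expressed as $h$ consecutive unit challenges.

We draw a departing ID from all good IDs present. Theorem 2.1 also holds if it is drawn from the good members alone, since this only increases the probability of hitting $R$ in Lemma 2.3.

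Finally, we count the initial good IDs in $J$, because they too must be tested. Once as many good IDs have joined as were present initially, this changes $J$ by a factor of at most two.
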